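\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\distnu}{{\rm dist_{nu}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Smoothing on noncommutative homogeneous spaces]{Smoothing operators and quantum metrics on noncommutative homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Lie group and $G/\Gamma$ a compact connected homogeneous space.
Li proved that the Landstad--Raeburn deformations $C^*(\hat{G}/\Gamma,\rho)$ are compact quantum metric spaces for the seminorm obtained by differentiating the action of $G$, and that they vary continuously with $\rho$ in the unital nuclear distance. We give short proofs of both theorems. The first follows from a compactness property of convolution by a test function on $G$. For the second we also construct nearby representations of nearby algebras by hand, so that neither nuclearity nor continuous fields are needed.
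\end{abstract}

\maketitle

\section{Introduction} \label{intro:sec}

Rieffel's quantum Heisenberg manifolds \cite{Rieffel89} are noncommutative spaces which retain the symmetry of the classical spaces they deform. Landstad and Raeburn \cite{LR97} placed them in a larger family. From a homogeneous space $G/\Gamma$, a compact abelian subgroup $K$ of $G$ and a suitable homomorphism $\rho:\hat{K}\to G$, they built a $C^*$-algebra $C^*(\hat{G}/\Gamma,\rho)$ on which $G$ still acts.

An action of a Lie group on a unital $C^*$-algebra, together with a norm on the Lie algebra, gives a seminorm measuring the size of first derivatives. For ergodic actions of compact connected Lie groups this seminorm is a quantum metric \cite{Rieffel98}. Rieffel asked in \cite{Rieffel03} whether the same holds for the quantum Heisenberg manifolds, where the group is not compact. Weaver \cite{Weaver} had treated a sub-Riemannian variant, and Chakraborty \cite{Chakraborty} a larger seminorm of $\ell^1$ type. The question was settled by Li, in the following generality. The conditions (S1)--(S5) and the seminorm $L_\rho$ are recalled in Section~\ref{nh:sec}.

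\begin{theorem}[{\cite[Theorem 1.1]{Li09}}] \label{Lip:thm}
Assume (S1)--(S5). For every norm on the Lie algebra $\fg$ of $G$, the pair $(C^*(\hat{G}/\Gamma,\rho),L_\rho)$ is a $C^*$-algebraic compact quantum metric space.
\end{theorem}

Li also proved continuity in $\rho$ for the unital nuclear distance $\distnu$ of \cite{KL}, which dominates the quantum Gromov--Hausdorff distance of \cite{Rieffel00}.

\begin{theorem}[{\cite[Theorem 1.2]{Li09}}] \label{continuity:thm}
Let $G$, $\Gamma$ and $K$ be such that (S1)--(S5) hold for some $\rho$, and fix a norm on $\fg$. The set $\Omega$ of all $\rho$ satisfying (S1) and (S2) is locally compact and metrizable in the topology of pointwise convergence, and for every $\rho'\in\Omega$,
$$\lim_{\rho\to\rho'}\distnu\big(C^*(\hat{G}/\Gamma,\rho),C^*(\hat{G}/\Gamma,\rho')\big)=0.$$
\end{theorem}

The proof of Theorem~\ref{Lip:thm} in \cite{Li09} goes through a second action, that of $K$ by right translation. It expresses the derivations of this action in terms of those of $G$, identifies the undeformed seminorm with a Riemannian Lipschitz seminorm, and extends a general criterion from \cite{Li05} to disconnected compact groups. The proof of Theorem~\ref{continuity:thm} shows that the algebras form a continuous field of nuclear $C^*$-algebras, applies Blanchard's subtrivialization theorem \cite{Blanchard}, and ends with a semicontinuity argument. We know of no other proof of either theorem.

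The purpose of this note is to prove both theorems without these steps. All the algebras contain one Banach space $\cW$ of functions with absolutely convergent Fourier series along $K$. Our main observation is that convolution by a test function on $G$ maps the unit balls of all the algebras into a single totally bounded subset of $\cW$ (Proposition~\ref{compact:prop}). Theorem~\ref{Lip:thm} follows at once. For Theorem~\ref{continuity:thm} it remains to represent two nearby algebras so that they almost agree on a totally bounded subset of $\cW$. We do this with one explicit isometry and an absorption argument. Beyond the construction of the algebras, we use only textbook facts.

Several of the ideas have precedents. Approximating the Lipschitz ball by compact averaging operators is Rieffel's method for compact groups \cite{Rieffel98}, and Latr\'emoli\`ere \cite{Lat-mod} used averages over the Heisenberg group to prove a compactness theorem for modules over quantum tori. Convolution on $G$ appears in \cite[Lemma 3.4]{Li09}, where it serves to regularize a single element; Lemma~\ref{approx:lemma} is a form of that estimate. Nearby representations go back to Haagerup and R{\o}rdam \cite{HR}. Gerhold, Pandey, Shalit and Solel \cite[Theorem 2.6]{GPSS} obtained them from approximate dilations in both directions, by means of Voiculescu's theorem. Lemma~\ref{absorb:lemma} is an elementary version of their principle, proved by Pe{\l}czy\'nski's decomposition method \cite{Pelczynski}. The isometry in Lemma~\ref{isometry:lemma} adapts the usual F{\o}lner cut-off for crossed products by amenable groups \cite[Section 4.2]{BO}. Finally, Latr\'emoli\`ere \cite{Lat-tori} avoided subtrivialization for quantum tori by another method, working with the propinquity, a distance dominated by $\distnu$.

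Section~\ref{nh:sec} sets up the algebras and their Fourier coefficients. The smoothing operators are studied in Section~\ref{smooth:sec}, and Theorem~\ref{Lip:thm} is deduced in Section~\ref{Lip:sec}. We construct the nearby representations in Section~\ref{rep:sec} and prove Theorem~\ref{continuity:thm} in Section~\ref{GH:sec}.

\section{Noncommutative homogeneous spaces} \label{nh:sec}

This section fixes the notation and records the standard facts that we need about Fourier coefficients. Our standing assumptions are those of \cite{Li09}:
\begin{enumerate}
\item[(S1)] $K\subseteq G$ is a compact abelian subgroup, with dual group $\hat{K}$ written additively, and $\rho:\hat{K}\to G$ is a homomorphism whose image centralizes $K$.
\item[(S2)] $\Gamma\subseteq G$ is a closed subgroup centralizing $K$. For all $\gamma\in\Gamma$ and $s,t\in\hat{K}$, the element $\omega_\gamma(s):=\gamma\rho(s)\gamma^{-1}\rho(-s)$ lies in $K$, and $\langle\omega_\gamma(s),t\rangle=\langle\omega_\gamma(t),s\rangle$.
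\item[(S3)] $G/\Gamma$ is compact.
\item[(S4)] $G$ is a Lie group.
\item[(S5)] $G/\Gamma$ is connected.
\end{enumerate}
We fix $G$, $\Gamma$, $K$, a norm on $\fg$, and a compact set $D\subseteq G$ with $D\Gamma=G$. Being a compact abelian Lie group, $K$ is the product of a torus of some dimension $d$ and a finite group. Thus $\hat{K}$ is the product of $\Zb^d$ and a finite group.

Functions on $G/\Gamma$ are viewed as right $\Gamma$-invariant functions on $G$, so their supremum norm can be computed on $D$. The groups $G$ and $K$ act on $C(G/\Gamma)$ by $\alpha_y(f)(x)=f(y^{-1}x)$ and $\beta_k(f)(x)=f(xk)$. These actions commute and are strongly continuous. For $s\in\hat{K}$ and $f\in C(G/\Gamma)$, put
$$B_s=\{g\in C(G/\Gamma)\mid \beta_k(g)=\langle k,s\rangle g \text{ for all } k\in K\},\qquad
f_s=\int_K\overline{\langle k,s\rangle}\beta_k(f)\,dk\in B_s,$$
where $K$ has its normalized Haar measure. Let
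$$\cW=\Big\{f\in C(G/\Gamma)\ \Big|\ \|f\|_{\cW}:=\sum_{s}\|f_s\|_\infty<\infty\Big\}$$
be the $\ell^1$-direct sum of the spaces $B_s$. For each $\rho\in\Omega$, complex conjugation and the product
$$(f*g)(x)=\sum_{s,t}f_s(x\rho(t))\,g_t(x\rho(-s))$$
make $\cW$ a unital Banach $*$-algebra \cite{LR95, LR97}. By definition, $C^*(\hat{G}/\Gamma,\rho)$ is its enveloping $C^*$-algebra. We abbreviate it to $A_\rho$ and write $\|\cdot\|_\rho$ for its norm, so that $\|f\|_\rho\le\|f\|_{\cW}$ for $f\in \cW$. The actions $\alpha$ and $\beta$ on $\cW$ are by isometric $*$-automorphisms, and are strongly continuous because they are so on each $B_s$. Hence they extend to strongly continuous actions on $A_\rho$.

An element $a\in A_\rho$ is \emph{once differentiable} if $y\mapsto\alpha_y(a)$ is of class $C^1$. In that case we set
$$\alpha_X(a)=\frac{d}{dr}\Big|_{r=0}\alpha_{e^{rX}}(a)\quad (X\in\fg),\qquad L_\rho(a)=\sup_{\|X\|\le1}\|\alpha_X(a)\|_\rho.$$
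For all other $a$ we set $L_\rho(a)=\infty$.

For $x\in G$, define a contractive linear map $\pi^\rho_x$ from $\cW$ to the bounded operators on $\ell^2(\hat{K})$ by
\begin{equation} \label{pi:eq}
(\pi^\rho_x(f)\xi)(t)=f(x\rho(2t-s))\,\xi(t-s)\qquad (f\in B_s).
\end{equation}
For $f\in B_s$ and $g\in B_u$, both $\pi^\rho_x(f)\pi^\rho_x(g)\xi$ and $\pi^\rho_x(f*g)\xi$ take the value
$$f(x\rho(2t-s))\,g(x\rho(2t-2s-u))\,\xi(t-s-u)$$
at $t$, and $\pi^\rho_x(f)^*=\pi^\rho_x(\bar{f})$. So $\pi_x^\rho$ extends to a unital $*$-representation of $A_\rho$. Fix an infinite cardinal $\kappa\ge|G|$, and let $\Pi_\rho$ be the direct sum of $\kappa$ copies of $\bigoplus_{x\in G}\pi^\rho_x$. It acts on a Hilbert space $\cH$ which does not depend on $\rho$.

The next lemma is of a familiar kind (compare \cite[Lemma 2.4, Proposition 2.7]{Li09}).

\begin{lemma} \label{Fourier:lemma}
Each map $f\mapsto f_s$ extends to an $\alpha$-equivariant contraction $a\mapsto a_s$ from $A_\rho$ to $(B_s,\|\cdot\|_\infty)$, and $a$ is determined by the family $(a_s)_{s\in\hat K}$. The representation $\Pi_\rho$ is faithful.
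\end{lemma}
\begin{proof}
For $f\in\cW$, the number $f_s(x\rho(s))$ is the $(s,0)$ entry of the matrix $\pi^\rho_x(f)$. Thus $\|f_s\|_\infty\le\|\Pi_\rho(f)\|\le\|f\|_\rho$, which gives the extension. By density,
$$\|a_s\|_\infty\le\|\Pi_\rho(a)\|\quad\text{and}\quad a_s=\int_K\overline{\langle k,s\rangle}\beta_k(a)\,dk\qquad(a\in A_\rho).$$
If all $a_s$ vanish, then so do all Fourier coefficients of the continuous function $k\mapsto\beta_k(a)$, whence $a=0$. In particular $\Pi_\rho(a)=0$ forces $a=0$.
\end{proof}

We may therefore regard $\cW$ as a subspace of every $A_\rho$. It consists of those $a$ for which $\sum_s\|a_s\|_\infty<\infty$.

\section{Smoothing operators} \label{smooth:sec}

Here we approximate the unit ball of $L_\rho$, modulo scalars, by totally bounded subsets of $\cW$ which do not depend on $\rho$.

Fix a left Haar measure on $G$. For $\varphi\in C_c^\infty(G)$, the formula
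$$\alpha_\varphi(a)=\int_G\varphi(y)\alpha_y(a)\,dy$$
defines a bounded operator on each of $C(G/\Gamma)$, $\cW$ and $A_\rho$, and these operators agree on $\cW$. Since $\alpha_x(\alpha_\varphi(a))=\int_G\varphi(x^{-1}y)\alpha_y(a)\,dy$, the element $\alpha_\varphi(a)$ is once differentiable, with
\begin{equation} \label{Garding:eq}
\alpha_X(\alpha_\varphi(a))=\alpha_{\varphi_X}(a),\qquad\text{where } \varphi_X(y)=\frac{d}{dr}\Big|_{r=0}\varphi(e^{-rX}y).
\end{equation}
It follows that $L_\rho$ is finite on a dense subspace. If $a$ is once differentiable, integrating along $r\mapsto e^{rX}$ gives
\begin{equation} \label{mean:eq}
\|\alpha_{e^X}(a)-a\|_\rho\le\|X\|\,L_\rho(a).
\end{equation}

\begin{proposition} \label{compact:prop}
For every $\varphi\in C_c^\infty(G)$ there is a totally bounded set $Q_\varphi\subseteq\cW$ such that $\alpha_\varphi(a)\in Q_\varphi$ whenever $\rho\in\Omega$, $a\in A_\rho$ and $\sup_s\|a_s\|_\infty\le1$.
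\end{proposition}
\begin{proof}
Let $S$ be the image under $\alpha_\varphi$ of the unit ball of $C(G/\Gamma)$. The formula
$$\alpha_\varphi(f)(x)=\int_G\varphi(xz)f(z^{-1})\,dz$$
shows that the functions in $S$ are smooth, and that each of their derivatives is bounded on compact subsets of $G$, uniformly over $S$. By the Arzel\`a--Ascoli theorem, $S$ is totally bounded in the supremum norm.

Choose a basis $Y_1,\dots,Y_d$ of the Lie algebra of $K$, and write $\langle e^{rY_j},s\rangle=e^{ir\theta_j(s)}$. The homomorphism $\theta=(\theta_1,\dots,\theta_d):\hat{K}\to\Rb^d$ has finite kernel, and its image is a lattice. The left-invariant vector field $Y_j$ acts on $B_s$ as multiplication by $i\theta_j(s)$. Since the functions $g$ and $Y_j^{d+1}g$ are bounded on $D$ uniformly for $g\in S$, there is a constant $C$ such that
$$\|g\|_\infty\le C(1+|\theta(s)|)^{-d-1}\qquad(s\in\hat K,\ g\in S\cap B_s).$$
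The right-hand side is summable over $\hat{K}$. Therefore the set
$$Q_\varphi=\Big\{\sum_s g_s\ \Big|\ g_s\in S\cap B_s\text{ for all }s\Big\}$$
is totally bounded in $\cW$: the tails of these series are uniformly small, and each term ranges over a totally bounded set. For $a$ as in the statement we have $(\alpha_\varphi(a))_s=\alpha_\varphi(a_s)\in S\cap B_s$, so $\alpha_\varphi(a)\in Q_\varphi$ by Lemma~\ref{Fourier:lemma}.
\end{proof}

Write $e_G$ for the identity of $G$, and put
$$\cL_\rho=\{a\in A_\rho\mid L_\rho(a)\le1,\ a_0(e_G)=0\}.$$
Every $a$ with $L_\rho(a)\le1$ lies in $\cL_\rho$ after subtracting the scalar $a_0(e_G)$. This scalar is real when $a$ is self-adjoint.

\begin{lemma} \label{bound:lemma}
There is an integer $N\ge 1$ such that $\sup_s\|a_s\|_\infty\le N$ for all $\rho\in\Omega$ and $a\in\cL_\rho$.
\end{lemma}
\begin{proof}
Let $O$ be a symmetric open neighborhood of $e_G$ contained in $\{e^X\mid\|X\|\le1\}$. The subgroup $\bigcup_nO^n$ has open orbits on the connected space $G/\Gamma$, so it acts transitively. By compactness, $O^N\Gamma=G$ for some $N$.

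For $y\in O$ we have $\|\alpha_y(a_s)-a_s\|_\infty\le1$, by \eqref{mean:eq} and Lemma~\ref{Fourier:lemma}. Hence $\|a_s-a_s(e_G)\|_\infty\le N$. This settles the case $s=0$. For $s\ne0$, note that $a_s$ is the $s$-th Fourier coefficient of $a_s-a_s(e_G)$.
\end{proof}

\begin{lemma} \label{approx:lemma}
For every $\varepsilon>0$ there is a nonnegative $\varphi\in C_c^\infty(G)$ of integral $1$ such that, for all $\rho\in\Omega$ and all once differentiable $a\in A_\rho$,
$$\|a-\alpha_\varphi(a)\|_\rho\le\varepsilon L_\rho(a)\quad\text{and}\quad L_\rho(\alpha_\varphi(a))\le(1+\varepsilon)L_\rho(a).$$
\end{lemma}
\begin{proof}
Take $\varphi$ supported so close to $e_G$ that every $y$ in its support is of the form $e^Y$ with $\|Y\|\le\varepsilon$ and satisfies $\|\Ad_{y^{-1}}\|\le1+\varepsilon$. The first inequality follows from \eqref{mean:eq}, and the second from
\[
\alpha_X(\alpha_\varphi(a))=\int_G\varphi(y)\,\alpha_y\big(\alpha_{\Ad_{y^{-1}}X}(a)\big)\,dy. \qedhere
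\]
\end{proof}

For $\varepsilon$ and $\varphi$ as in Lemma~\ref{approx:lemma}, the three results of this section give
\begin{equation} \label{main:eq}
\alpha_\varphi(a)\in NQ_\varphi\quad\text{and}\quad\|a-\alpha_\varphi(a)\|_\rho\le\varepsilon\qquad(\rho\in\Omega,\ a\in\cL_\rho).
\end{equation}
Taking $\varepsilon=1$, we obtain a constant $R$ such that $\|a\|_\rho\le R$ for all $\rho\in\Omega$ and $a\in\cL_\rho$.

\section{Proof of Theorem~\ref{Lip:thm}} \label{Lip:sec}

A unital $C^*$-algebra $A$ with a seminorm $L:A\to[0,\infty]$ is a \emph{$C^*$-algebraic compact quantum metric space} if $L(a^*)=L(a)$ for all $a$, the kernel of $L$ is $\Cb$, and
$$d_L(\phi,\psi)=\sup_{L(a)\le1}|\phi(a)-\psi(a)|$$
is a metric on the state space which induces the weak$^*$ topology.

Since $\alpha$ acts by unital $*$-automorphisms, $L_\rho$ is $*$-invariant and vanishes on $\Cb$. If $L_\rho(a)=0$, then all multiples of $a-a_0(e_G)$ lie in the bounded set $\cL_\rho$, so $a$ is a scalar.

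By \eqref{main:eq} and the inequality $\|\cdot\|_\rho\le\|\cdot\|_{\cW}$, the set $\cL_\rho$ lies within $\varepsilon$ of a totally bounded subset of $A_\rho$ for every $\varepsilon>0$. Thus it is totally bounded. We conclude as in \cite{Rieffel98}. The supremum defining $d_{L_\rho}$ can be taken over $\cL_\rho$. It is therefore finite, and it is a metric because $L_\rho$ is finite on a dense subspace. A weak$^*$ convergent net of states converges uniformly on $\cL_\rho$, hence in $d_{L_\rho}$. So the identity map from the weak$^*$ compact state space to the metric space is a continuous bijection, and thus a homeomorphism. \qed

\section{Nearby representations} \label{rep:sec}

The aim of this section is Proposition~\ref{close:prop}, which takes the place of subtrivialization.

Let $\sigma$ and $\tau$ be families of bounded self-adjoint operators, on possibly different Hilbert spaces, indexed by the same set $Q$. Write $\sigma\prec_\varepsilon\tau$ if there is an isometry $V$ such that $\|V\sigma(f)-\tau(f)V\|\le\varepsilon$ for all $f\in Q$, and write $\sigma\sim_\varepsilon\tau$ if $V$ can be taken unitary. The latter relation is symmetric and is preserved by adding a common direct summand. The errors add when two such relations are composed.

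\begin{lemma} \label{absorb:lemma}
Suppose that $\sigma\oplus\sigma\sim_0\sigma$ and $\tau\oplus\tau\sim_0\tau$. If $\sigma\prec_\varepsilon\tau$ and $\tau\prec_\varepsilon\sigma$, then $\sigma\sim_{8\varepsilon}\tau$.
\end{lemma}
\begin{proof}
Let $V$ implement $\sigma\prec_\varepsilon\tau$, and let $\nu$ be the compression of $\tau$ to the orthogonal complement of the range of $V$. For $f\in Q$ we have
$$\|V^*\tau(f)V-\sigma(f)\|\le\varepsilon\quad\text{and}\quad\|(1-VV^*)\tau(f)V\|\le\varepsilon.$$
As $\tau(f)$ is self-adjoint, the second inequality bounds both of its off-diagonal corners. Hence
$$\tau\ \sim_{2\varepsilon}\ \sigma\oplus\nu\ \sim_0\ \sigma\oplus\sigma\oplus\nu\ \sim_{2\varepsilon}\ \sigma\oplus\tau.$$
Exchanging $\sigma$ and $\tau$ gives $\sigma\sim_{4\varepsilon}\sigma\oplus\tau$ as well.
\end{proof}

To produce the isometries, we cut $\ell^2(\hat{K})$ into translates of a finite window. Moving the window amounts to moving the point $x$ in \eqref{pi:eq}, and (S2) allows us to bring this point back to $D$. There the matrices for $\rho$ and $\rho'$ are uniformly close on the window.

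\begin{lemma} \label{isometry:lemma}
Let $\rho,\rho'\in\Omega$, and let $F\subseteq\hat{K}$ be finite and nonempty. There is an isometry $V$ on $\cH$ such that, for all $s\in\hat{K}$ and $f\in B_s$,
\begin{equation} \label{isometry:eq}
\begin{split}
\|V\Pi_\rho(f)-\Pi_{\rho'}(f)V\|\le{}&\|f\|_\infty\Big(\frac{|F\triangle(F+s)|}{|F|}\Big)^{1/2}\\
&+\max_{t\in F,\ y\in D}\big|f(y\rho(2t-s))-f(y\rho'(2t-s))\big|.
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Fix $x\in G$. For each $v\in\hat{K}$ write $x\rho(2v)=y_v\gamma_v$ with $y_v\in D$ and $\gamma_v\in\Gamma$, and put $q_v(t)=\langle\omega_{\gamma_v}(t),t\rangle$, where $\omega$ is formed from $\rho$. For $\gamma\in\Gamma$, conditions (S1) and (S2) show that $\gamma\rho(t)=\rho(t)\omega_\gamma(t)\gamma$ and that $(t,u)\mapsto\langle\omega_\gamma(t),u\rangle$ is a symmetric bicharacter. So for $f\in B_s$,
\begin{equation} \label{gauge:eq}
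\begin{split}
f(x\rho(2t+2v-s))&=\langle\omega_{\gamma_v}(2t-s),s\rangle\,f(y_v\rho(2t-s))\\
&=q_v(t)\,\overline{q_v(t-s)}\,f(y_v\rho(2t-s)).
\end{split}
\end{equation}
Define an isometry $V_x:\ell^2(\hat{K})\to\bigoplus_{v\in\hat{K}}\ell^2(\hat{K})$ by
$$(V_x\xi)_v(t)=|F|^{-1/2}\,1_F(t)\,\overline{q_v(t)}\,\xi(t+v).$$
Set $\eta_v(t)=|F|^{-1/2}\,\overline{q_v(t-s)}\,\xi(t+v-s)$. Then \eqref{pi:eq} and \eqref{gauge:eq} give
\begin{align*}
\big(V_x\pi^\rho_x(f)\xi\big)_v(t)&=1_F(t)\,f(y_v\rho(2t-s))\,\eta_v(t),\\
\big(\pi^{\rho'}_{y_v}(f)(V_x\xi)_v\big)(t)&=1_{F+s}(t)\,f(y_v\rho'(2t-s))\,\eta_v(t).
\end{align*}
Consider the difference of the two coefficients of $\eta_v(t)$. Its modulus is at most $\|f\|_\infty$ for $t\in F\triangle(F+s)$, is at most the maximum in \eqref{isometry:eq} for $t\in F\cap(F+s)$, and is zero for all other $t$. Since $\sum_v|\eta_v(t)|^2=\|\xi\|^2/|F|$ for every $t$, the norm of
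$$V_x\pi^\rho_x(f)-\Big(\bigoplus_v\pi^{\rho'}_{y_v}(f)\Big)V_x$$
is bounded by the right-hand side of \eqref{isometry:eq}.

Now take the direct sum of the $V_x$ over all the summands $\pi_x^\rho$ of $\Pi_\rho$. The target is a direct sum of $\kappa$ representations of the form $\pi^{\rho'}_y$, so it is unitarily equivalent to a subrepresentation of $\Pi_{\rho'}$. Composing with the resulting inclusion gives $V$.
\end{proof}

\begin{proposition} \label{close:prop}
Let $Q\subseteq\cW$ be a totally bounded set of real-valued functions, let $\rho'\in\Omega$, and let $\varepsilon>0$. For every $\rho$ in some neighborhood of $\rho'$ there is a unitary $U$ on $\cH$ such that
$$\|U\Pi_\rho(f)U^*-\Pi_{\rho'}(f)\|\le\varepsilon\qquad(f\in Q).$$
\end{proposition}
\begin{proof}
Put $\delta=\varepsilon/24$. Choose a finite set $Q'\subseteq\cW$ of functions with finitely many nonzero Fourier coefficients, such that every element of $Q$ is within $\delta$ of $Q'$. Consider \eqref{isometry:eq} for the finitely many nonzero coefficients of the elements of $Q'$. The first term on the right is small when $F$ is the product of a large cube in $\Zb^d$ and the torsion subgroup of $\hat{K}$. With $F$ fixed, the second term tends to $0$ as $\rho\to\rho'$, because $D$ is compact.

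Thus, for a suitable $F$ and all $\rho$ near $\rho'$, we have $\|V\Pi_\rho(f)-\Pi_{\rho'}(f)V\|\le\delta$ for $f\in Q'$. The same norm is then at most $3\delta$ for $f\in Q$, that is, $\Pi_\rho|_Q\prec_{3\delta}\Pi_{\rho'}|_Q$. The right-hand side of \eqref{isometry:eq} is symmetric in $\rho$ and $\rho'$, so also $\Pi_{\rho'}|_Q\prec_{3\delta}\Pi_\rho|_Q$. Both representations have infinite multiplicity, and Lemma~\ref{absorb:lemma} applies.
\end{proof}

\section{Quantum Gromov--Hausdorff distance} \label{GH:sec}

We can now prove Theorem~\ref{continuity:thm}. Put $\cE_\rho=\{a\in A_\rho\mid a=a^*,\ L_\rho(a)\le1\}$. By definition \cite[Section 5]{KL}, $\distnu(A_\rho,A_{\rho'})$ is the infimum of the Hausdorff distances between $\iota(\cE_\rho)$ and $\iota'(\cE_{\rho'})$, where $\iota$ and $\iota'$ range over the unital embeddings of $A_\rho$ and $A_{\rho'}$ into a common unital $C^*$-algebra.

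The assertion about $\Omega$ is elementary, and we argue as in \cite{Li09}. Evaluation at $m$ generators of $\hat{K}$ embeds $\Omega$ homeomorphically in $G^m$. The image is closed, since being a homomorphism and satisfying (S1) and (S2) are preserved under pointwise limits. Hence $\Omega$ is locally compact and metrizable.

Fix $\rho'\in\Omega$ and $0<\varepsilon\le1$, and take $\varphi$ from Lemma~\ref{approx:lemma}. Let $Q$ consist of the functions $\alpha_\varphi(g)$ and $\alpha_{\varphi_X}(g)$, where $g\in NQ_\varphi$ is real-valued and $\|X\|\le1$. As $(X,g)\mapsto\alpha_{\varphi_X}(g)$ is a bounded real-bilinear map $\fg\times\cW\to\cW$, the set $Q$ is totally bounded in $\cW$. By Proposition~\ref{close:prop} and Lemma~\ref{Fourier:lemma}, for all $\rho$ near $\rho'$ there are unital embeddings $\iota$ and $\iota'$ of $A_\rho$ and $A_{\rho'}$ into $B(\cH)$ with $\|\iota(f)-\iota'(f)\|\le\varepsilon$ for $f\in Q$. In particular,
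\begin{equation} \label{norms:eq}
\big|\,\|f\|_\rho-\|f\|_{\rho'}\big|\le\varepsilon\qquad(f\in Q).
\end{equation}

Let $a\in\cE_\rho$. We look for an element of $\iota'(\cE_{\rho'})$ near $\iota(a)$. Subtracting a real scalar, we may assume that $a\in\cL_\rho$. Put $g=\alpha_\varphi(a)$ and $b=\alpha_\varphi(g)$. By \eqref{main:eq}, $g$ is a real-valued element of $NQ_\varphi$, so $b\in Q$. Since $\alpha_\varphi$ is a contraction on $A_\rho$, Lemma~\ref{approx:lemma} gives
$$\|b\|_\rho\le R,\qquad\|a-b\|_\rho\le2\varepsilon,\qquad L_\rho(b)\le(1+\varepsilon)^2.$$
By \eqref{Garding:eq}, $b$ is once differentiable in both $A_\rho$ and $A_{\rho'}$, with the same derivatives $\alpha_X(b)=\alpha_{\varphi_X}(g)$, and these lie in $Q$ for $\|X\|\le1$. So \eqref{norms:eq} yields
$$\|b\|_{\rho'}\le R+1,\qquad L_{\rho'}(b)\le(1+\varepsilon)^2+\varepsilon\le1+4\varepsilon.$$
Therefore $b'=b/(1+4\varepsilon)$ belongs to $\cE_{\rho'}$, and
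$$\|\iota(a)-\iota'(b')\|\le\|a-b\|_\rho+\|\iota(b)-\iota'(b)\|+\|b-b'\|_{\rho'}\le(4R+7)\varepsilon.$$
Since $Q$ and $R$ do not depend on $\rho$, the same argument applies with $\rho$ and $\rho'$ exchanged. Thus $\distnu(A_\rho,A_{\rho'})\le(4R+7)\varepsilon$ for all $\rho$ near $\rho'$. As $R$ does not depend on $\varepsilon$, Theorem~\ref{continuity:thm} follows. \qed

\end{document}
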